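\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\Large Sparse Multi-Reference Alignment up to Half Density:\\ Submodularity, Reduction Modulo $p$\\ and Crystallographic Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

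\begin{abstract}
{\small In the Multi-Reference Alignment (MRA) model, a signal of length $L$ is observed through random cyclic shifts and Gaussian noise of size $\sigma$. Ghosh and Rigollet showed that sparsity can lower the estimation error from $\sigma^3/\sqrt n$ to $\sigma^2/\sqrt n$, for collision-free signals and for symmetric signals with at most $L/\log^5L$ non-zero entries. We locate the transition exactly. For generic values on a typical support of size $s$, with no symmetry assumed, the rate is $\sigma^2/\sqrt n$ if $s\le\lfloor L/2\rfloor+1$, and $\sigma^3/\sqrt n$ otherwise. For Bernoulli-Gaussian signals with $s=o(L/\log L)$ we compute the constant in the rate. It does not grow with $s$, whereas the earlier bound was $O_p(s^{3.5})$. We also prove global uniqueness from the power spectrum, with the support unknown. For prime $L$ this establishes the conjecture of Bendory and Edidin on crystallographic phase retrieval of real signals, for every support that it covers. For composite $L$ the conjecture can fail, but we prove its conclusion for typical supports of size up to a constant times $L$.}
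\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The MRA problem}

Multi-Reference Alignment is a basic model for estimation under a latent group action, and is often studied as a simplified form of cryo-electron microscopy. A signal $\theta:\Z_L\to\R$ is observed through independent samples
\begin{equation}
y_i=R_i\theta+\sigma\xi_i,\qquad i=1,\dots,n,
\end{equation}
where $R_i$ is a uniformly random cyclic shift and $\xi_i\sim N(0,I_L)$ is independent of $R_i$. Only the orbit of $\theta$ can be learned, and the loss is
\[
\varrho(\varphi,\theta)=L^{-1/2}\min_R\|\varphi-R\theta\|_2 .
\]
When $\sigma$ is large, the difficulty of the problem is set by the number of moments needed to identify $\theta$ \cite{BRW}. Generic signals need three, which leads to the rate $\sigma^3/\sqrt n$ and the sample complexity $\sigma^6$ \cite{Perry}.

Ghosh and Rigollet \cite{GR} found that two moments can suffice for a signal with $s$ non-zero entries. They obtained the rate $\sigma^2/\sqrt n$ for the restricted maximum likelihood estimator (MLE) in two regimes. In the \emph{dilute} regime the support has no repeated differences, which forces $s=O(\sqrt L)$; minimax optimality there was later shown in \cite{GMP}. In the \emph{moderate} regime $\log^9L\le s\le L/\log^5L$, the signal and the parameter space are assumed to be symmetric, and the constant in the rate is bounded by $O_p(s^{3.5})$.

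The strongest results that we know without symmetry are due to Zhang and Zhang \cite{ZZ}. They prove that the power spectrum is locally stable at generic signals on a random support of size $O(L^{1-\eps})$, and they give quantitative bounds for supports of size $O(\sqrt L)$. Their experiments suggest that local stability persists up to about $L/2$. The present paper confirms this and also addresses global identifiability.

\subsection{Estimation rates for generic sparse signals}

\subsubsection{Notation}

We write $\hat x(\xi)=\sum_ax(a)e^{-2\pi ia\xi/L}$ and $\check x(a)=x(-a)$, and we denote cyclic convolution by $*$. The autocorrelation and its differential are
\[
A(x)=x*\check x,\qquad B(x,h)=x*\check h+\check x*h .
\]
For real vectors, their Fourier transforms are $|\hat x|^2$ and $2\Re(\bar{\hat x}\hat h)$. For $S\subset\Z_L$, let $V_S$ be the space of real vectors supported in $S$, and put $s=|S|$. Let $\Theta_s$ be the set of real vectors with at most $s$ non-zero entries. ``Almost every'' refers to Lebesgue measure on $V_S$.

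Let $\theta$ have support $S$, and let $\tilde\theta_n$ be the MLE restricted to $\Theta_s$. Thus the estimator knows $s$ but not $S$. It is consistent up to a shift, and $\Theta_s$ coincides with $V_S$ near $\theta$. If the Fisher information $I_\sigma$ on $V_S$ is non-singular, the classical theory \cite[Chapter 5]{vdV} gives, as in \cite{GR},
\begin{equation}\label{eq:clt}
\sqrt n\,\varrho(\tilde\theta_n,\theta)\ \longrightarrow\ L^{-1/2}\|N(0,I_\sigma^{-1})\|_2
\end{equation}
in distribution as $n\to\infty$. We study the second moment of this limit and its high-noise normalisation,
\[
\cR_\sigma(\theta)=\frac1L\Tr I_\sigma^{-1},\qquad \cR(\theta)=\lim_{\sigma\to\infty}\sigma^{-4}\cR_\sigma(\theta).
\]

\begin{defi}
A set $S\subset\Z_L$ is \emph{strongly aperiodic} if $|S+H|\ge\min\{L,\,|S|+2|H|\}$ for every subgroup $H\ne\{0\}$. Its \emph{multiplicities} are
\[
\mu_-(S)=\max_{k\ne0}\#\{(a,b)\in S^2:a-b=k\},\qquad \mu_+(S)=\max_k\#\{(a,b)\in S^2:a+b=k\},
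\]
and $\mu(S)=\max\{\mu_-(S),\mu_+(S)\}$.
\end{defi}

For prime $L$, every non-empty set is strongly aperiodic. For any $L$, a uniformly random set of size $s\le\lfloor L/2\rfloor+1$ is strongly aperiodic and has $\mu=O(s^2/L+\sqrt s)$, with probability tending to one as $s\to\infty$ (Lemma~\ref{lem:random}).

\subsubsection{The transition at half density}

\begin{thm}\label{thm:threshold}
Let $S\subset\Z_L$ with $s\ge3$. For almost every $\theta\in V_S$ the following hold as $\sigma\to\infty$.
\begin{itemize}
\item[(i)] If $s\le\lfloor L/2\rfloor+1$ and $S$ is strongly aperiodic, then $0<\cR(\theta)<\infty$. Hence $\sqrt n\,\varrho(\tilde\theta_n,\theta)=\Theta_p(\sigma^2)$.
\item[(ii)] If $s>\lfloor L/2\rfloor+1$, then $\cR_\sigma(\theta)\asymp\sigma^6$. Hence $\sqrt n\,\varrho(\tilde\theta_n,\theta)=\Theta_p(\sigma^3)$.
\end{itemize}
\end{thm}

Part (ii) is a dimension count. The content of the theorem is that this count is the only obstruction, for all supports when $L$ is prime and for typical supports in general.

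\subsubsection{Dependence on sparsity}

The constants in Theorem~\ref{thm:threshold} depend on $\theta$ and $L$. For Gaussian values they can be computed. Recall that a Bernoulli-Gaussian signal has independent $N(0,\zeta^2)$ values on a support that contains each point independently with probability $s/L$. In the symmetric version of \cite{GR}, this is done on $\{0,\dots,\lfloor(L-1)/2\rfloor\}$ and the result is extended to an even function.

\begin{thm}\label{thm:constant}
Consider a sequence of sets $S\subset\Z_L$ with $s\to\infty$.
\begin{itemize}
\item[(i)] Let $\theta$ have independent $N(0,\zeta^2)$ entries on $S$. If $\mu(S)\log s=o(s)$, then $\cR(\theta)\to\zeta^{-2}$ in probability.
\item[(ii)] Let $S=-S$, let $\theta$ be even with one independent $N(0,\zeta^2)$ value for each set $\{a,-a\}\subset S$, and restrict the MLE further to even vectors. If $\mu_-(S)\log s=o(s)$, then $\cR(\theta)\to(2\zeta)^{-2}$ in probability.
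\end{itemize}
These conclusions hold for the Bernoulli-Gaussian and the symmetric Bernoulli-Gaussian distributions, respectively, whenever $s\to\infty$ and $s=o(L/\log L)$.
\end{thm}

In the model of \cite{GR}, the factor $s^{3.5}$ is therefore replaced at high noise by the exact value $1/(2\zeta)$, and the range of $s$ is wider at both ends.

\subsubsection{Global recovery}

The preceding results are local, since $n\to\infty$ before $\sigma\to\infty$. To estimate $\theta$ from order $\sigma^4$ samples, one must also exclude distant sparse signals with the same autocorrelation. We say that $\theta\in\Theta_s$ is \emph{determined} if every $\varphi\in\Theta_s$ with $A(\varphi)=A(\theta)$ is a shift of $\pm\theta$ or $\pm\check\theta$.

\begin{thm}\label{thm:global}
There is an absolute constant $c>0$ such that almost every $\theta\in V_S$ is determined in each of the following cases.
\begin{itemize}
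\item[(i)] $L$ is prime, $3\le s\le(L-1)/2$, and $S$ is not an arithmetic progression.
\item[(ii)] $L$ is arbitrary, $s\ge3$ and $\mu(S)\le cs$.
\end{itemize}
Case (ii) holds with probability tending to one for a uniformly random support with $s\to\infty$ and $s\le c'L$, where $c'>0$ is another absolute constant.
\end{thm}

\begin{cor}\label{cor:sample}
There is an estimator $\theta_n^*$, depending only on $s$, $\sigma$ and the data, such that in either case of Theorem~\ref{thm:global} and for almost every $\theta\in V_S$,
\[
\E\min\{\varrho(\theta_n^*,\theta),\varrho(\theta_n^*,\check\theta)\}^2\le C(\theta)\,\frac{\sigma^4}{n}\qquad\text{for all }n\ge1\text{ and }\sigma\ge1 .
\]
\end{cor}

The reflection cannot be removed. The signals $\theta$ and $\check\theta$ share two moments, so telling their orbits apart takes at least order $\sigma^6$ samples \cite[Theorem 9]{BRW}.

\subsection{Main ideas and ingredients}

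\subsubsection{Phases, matroids and submodularity}
For Theorem~\ref{thm:threshold} we show that the differentials of the Fourier \emph{magnitudes} are independent whenever those of the Fourier \emph{phases} are. The rank of the latter is expressed through ranks of Fourier submatrices. This expression is the Dilworth truncation formula used by Lov\'asz and Yemini \cite{LY} for rigidity in the plane, and we reprove the case that we need. The rank of a Fourier submatrix is a translation invariant submodular function of its set of frequencies. We bound it by the method of atoms from additive combinatorics \cite{Ham}.

\subsubsection{Reduction modulo $p$}
For Theorem~\ref{thm:global}(i) we pass to characteristic $p=L$, as in Frenkel's proof of Chebotar\"ev's theorem \cite{Fre}. Signals then become truncated power series. After a rescaling, all supports degenerate to one space of polynomials, where the ambiguities are the classical flips of roots \cite{BP}. The first term that separates $S$ from an arithmetic progression removes the non-trivial flips, and the later terms identify the support.

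\subsubsection{Tangent spaces}
If generic signals are ambiguous, the tangent space of the measurement map at one solution lies in the tangent space at another. This principle comes from global rigidity \cite{Con}. For Theorem~\ref{thm:global}(ii) we contradict it by estimating Frobenius norms of Gram matrices.

\subsection{Connection to phase retrieval}

Recovering a sparse vector from $A(\theta)$ is the \emph{crystallographic phase retrieval} problem; see \cite{BMS} for its relation to MRA. Bendory and Edidin \cite{BE} conjectured that a generic $\theta\in V_S$ is determined whenever $S-S$ contains more than $s$ classes $\{d,-d\}$. This hypothesis forces $s\le L/2$ and excludes arithmetic progressions, for which generic uniqueness fails \cite[Proposition 4.4]{BE}. Theorem~\ref{thm:global}(i) is thus the whole conjecture for real signals of prime length.

Earlier uniqueness theorems concern collision-free supports \cite{RCLV}, the aperiodic autocorrelation \cite{JOH}, or sparsity in a generic basis \cite{ES}. Zhang and Zhang \cite{ZZ} prove global stability for non-negative signals inside a prescribed random set of size $O(\sqrt L)$. Their results also cover higher-dimensional grids, which we do not treat.

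For composite $L$ the conjecture is false as stated, for an elementary reason. Suppose that $S$ is a union of cosets of a subgroup $H$ with $|H|\ge3$. There is a continuum of real vectors $u\in V_H$ with $|\hat u|\equiv1$, and each gives $u*\theta\in V_S$ with $A(u*\theta)=A(\theta)$. For example, $S=\{0,1,3\}+\{0,7,14\}\subset\Z_{21}$ has $9$ elements and $11$ difference classes. The same example shows that Theorem~\ref{thm:threshold}(i) needs an aperiodicity assumption.

Two questions are left open. We do not know whether typical signals of composite length are determined for all $c'L<s<L/2$. We also do not know whether $\cR(\theta)$ stays bounded for Gaussian values when $s$ is proportional to $L$. We make no claim about efficient algorithms.

\section{Rates of estimation and the Fisher information}

Let $V$ be $V_S$ or its subspace of even vectors. For $\theta\in V$, put $V^0=\{h\in V:\hat h(0)=0\}$ and $G(h)=\|B(\theta,h)\|_2^2$. The next proposition is a form of the known link between moments and the Fisher information \cite{BRW,FSWW}, with the constant made explicit.

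\begin{prop}\label{prop:fisher}
\begin{itemize}
\item[(i)] If $G$ is positive definite on $V^0$, then $\cR(\theta)=2\Tr[(G|_{V^0})^{-1}]$.
\item[(ii)] If $G(h)=0$ for some non-zero $h\in V^0$, and $\hat\theta$ has no zero, then $\cR_\sigma(\theta)\asymp\sigma^6$.
\end{itemize}
\end{prop}

\begin{proof}
The projection of a sample on the constants is Gaussian and contributes $\hat h(0)^2/(L\sigma^2)$ to $I_\sigma(h)$. The orthogonal projection is independent of it, and follows the MRA model with the centred signal $\theta^\circ$. Put $M_j(x)=\E(Rx)^{\otimes j}$, and let $\mathrm{He}_j$ be the Hermite tensors. At $z=y/\sigma$, the likelihood ratio of the centred model to pure noise is
\[
\Lambda=\E_R\exp\Big(\frac{\langle R\theta^\circ,z\rangle}{\sigma}-\frac{\|\theta^\circ\|_2^2}{2\sigma^2}\Big)=\sum_{j\ge0}\frac{\langle M_j(\theta^\circ),\mathrm{He}_j(z)\rangle}{j!\,\sigma^j}.
\]
This model contributes $\E_z[(\partial_h\Lambda)^2/\Lambda]$, with $z$ standard Gaussian. We have $M_1(\theta^\circ)=0$, so Jensen's inequality bounds $1/\Lambda$ uniformly for $\sigma\ge1$. The expansion in $1/\sigma$ and its derivative are valid in every $L^q$ with $q<\infty$. The matrix $M_2(\theta^\circ)$ is circulant, with eigenvalues $|\hat\theta(\xi)|^2/L$ for $\xi\ne0$. Hence, uniformly over unit vectors $h$,
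\begin{equation}\label{eq:fisher}
I_\sigma(h)=\frac{\hat h(0)^2}{L\sigma^2}+\frac1{2L^2\sigma^4}\sum_{\xi\ne0}\widehat{B(\theta,h)}(\xi)^2+O(\sigma^{-5}).
\end{equation}
If the two displayed terms vanish, then $I_\sigma(h)=O(\sigma^{-6})$.

On $V^0$ the second term equals $G(h)/(2L\sigma^4)$. By block inversion, $\sigma^{-4}I_\sigma^{-1}$ tends to $2L(G|_{V^0})^{-1}$, extended by zero. This proves (i).

In (ii), the given $h$ shows that $\cR_\sigma\gtrsim\sigma^6$. Conversely, $\mathrm{He}_3(y/\sigma)$ has mean $M_3(\theta)/\sigma^3$ and bounded covariance. The Cram\'er--Rao inequality gives $I_\sigma(h)\gtrsim\sigma^{-6}\|\partial_hM_3(\theta)\|^2$ for all $h$. If $\partial_hM_3(\theta)=0$, then $u=\hat h/\hat\theta$ satisfies $u(\xi)+u(\eta)+u(-\xi-\eta)=0$ for all $\xi,\eta$. Summing over $\eta$ shows that $u$ is constant, hence zero. Therefore $I_\sigma\succeq c(\theta)\sigma^{-6}I$.
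\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sample}, given Theorem~\ref{thm:global}]
Almost every fibre of $A$ on $V_S$ is finite. By the constant rank theorem, $B(\theta,\cdot)$ is injective on $V_S$ for almost every $\theta$. We may also assume that $\theta$ is determined, has support $S$, and has $\hat\theta(0)\ne0$. Put $F(\varphi)=(\hat\varphi(0),A(\varphi))$. Then
\[
\min\{\varrho(\varphi,\theta),\varrho(\varphi,\check\theta)\}\le C(\theta)\|F(\varphi)-F(\theta)\|_2\qquad\text{for all }\varphi\in\Theta_s .
\]
Indeed, the right side vanishes only at the shifts of $\theta$ and $\check\theta$. Near these points the inequality follows from injectivity. For large $\varphi$ it follows from $A(\varphi)(0)=\|\varphi\|_2^2$, and elsewhere from compactness.

The statistic $F_n=n^{-1}\sum_iF(y_i)-(0,L\sigma^2\delta_0)$ has mean $F(\theta)$ and variance $O(\sigma^4/n)$. Let $\theta_n^*$ minimise $\|F(\varphi)-F_n\|_2$ over $\Theta_s$. Then $\|F(\theta_n^*)-F(\theta)\|_2\le2\|F_n-F(\theta)\|_2$, and the claim follows.
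\end{proof}

\section{The transition at half density and submodularity}

\subsection{Proof of Theorem~\ref{thm:threshold}}

\begin{prop}\label{prop:rank}
If $S$ is strongly aperiodic and $3\le s\le\lfloor L/2\rfloor+1$, then $B(x,\cdot)$ is injective on $V_S$ for almost every $x\in V_S$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Part (i) follows from Propositions~\ref{prop:rank} and~\ref{prop:fisher}(i). For (ii), note that $\hat\theta$ has no zero for almost every $\theta$. The map $B(\theta,\cdot)$ takes values in the even vectors, a space of dimension $\lfloor L/2\rfloor+1<s$. So it kills some non-zero $h\in V_S$, and evaluation at frequency $0$ gives $\hat h(0)=0$. Proposition~\ref{prop:fisher}(ii) applies.
\end{proof}

For the rest of this section $S$ is as in Proposition~\ref{prop:rank}. For $\Omega\subset\Z_L$, let $r(\Omega)$ be the dimension of the span of the characters $\chi_\xi(a)=e^{2\pi ia\xi/L}$, $\xi\in\Omega$, restricted to $S$. This function is submodular and translation invariant. Put
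\[
\lambda=\frac{s-2}{L-2},\qquad\text{so that}\quad 0<\lambda\le\min\Big\{\frac12,\frac sL\Big\}.
\]

\begin{lem}\label{lem:atom}
If $|\Omega|\ge2$, then $r(\Omega)\ge2+\lambda(|\Omega|-2)$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Fix $x\in V_S$ with coordinates algebraically independent over $\mathbb Q$. Then $\hat x$ has no zero. Call a set $c=\{\xi,-\xi\}$ a \emph{class}, and let $\cP$ be the set of classes with two elements. The other classes are $\{0\}$ and, for even $L$, $\{L/2\}$. For a set $C$ of classes, $r(C)$ denotes the rank of their union. Fix a representative $\xi$ of each class and define bilinear forms on $V_S$ by
\[
\alpha_c(v,h)=\Re\big(\overline{\hat v(\xi)}\,\hat h(\xi)\big),\qquad \omega_c(v,h)=\Im\big(\overline{\hat v(\xi)}\,\hat h(\xi)\big).
\]
We must show that the functionals $\alpha_c(x,\cdot)$ have rank $s$.

\emph{Step 1: differentiating a relation.} Let $\beta$ stand for $\alpha$ or $\omega$. Suppose that the functionals $\beta_c(x,\cdot)$, $c\in C$, form a circuit, that is, a minimal dependent set. Let $\sum_Ct_c\beta_c(x,\cdot)=0$ be their relation, so that all $t_c\ne0$. We claim that
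\begin{equation}\label{eq:stress}
\beta_c(x,h)=0\ \text{ for all }c\in C\quad\Longrightarrow\quad\sum_{c\in C}t_c\beta_c(h,\cdot)=0 .
\end{equation}
The forms have algebraic coefficients, so any minor that vanishes at $x$ vanishes identically. By Cramer's rule the relation persists near $x$, with smooth coefficients. Differentiating it in a direction $v$ and evaluating at $h$ gives $\sum t_c\beta_c(v,h)=0$. The forms are all symmetric or all skew, so \eqref{eq:stress} follows.

\emph{Step 2: the phases.} Consider the matroid of the functionals $\omega_c(x,\cdot)$, $c\in\cP$. Let $C$ be a circuit and let $h$ be in the common kernel of its members. Then $\hat h=u_c\hat x$ on each $c\in C$, with $u_c$ real, and so $\omega_c(h,\cdot)=u_c\omega_c(x,\cdot)$. By \eqref{eq:stress} and the uniqueness of the relation, $u_c$ is constant on $C$.

Any two elements of a connected component lie in a common circuit. So the common kernel of a component $C$ is $\R x\oplus\{h:\hat h=0\text{ on }\bigcup C\}$, and $C$ has rank $r(C)-1$. Rank is additive over the components $C_1,\dots,C_m$. By Lemma~\ref{lem:atom} and $2\lambda\le1$, the rank $\rho$ of the matroid satisfies
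\begin{equation}\label{eq:phase}
\rho=\sum_j(r(C_j)-1)\ge\sum_j\big(1+2\lambda(|C_j|-1)\big)\ge1+2\lambda(|\cP|-1).
\end{equation}

\emph{Step 3: the magnitudes.} Let $\cP_0$ be a basis of this matroid. Let $\mathcal Q$ consist of $\cP_0$, the class $\{0\}$, and also $\{L/2\}$ if $\lambda=1/2$ (in which case $L$ is even). We claim that the $\alpha_c(x,\cdot)$, $c\in\mathcal Q$, are independent.

Otherwise they contain a circuit $C$. Put $C'=C\cap\cP$, and let $h$ be in the common kernel of $C$. Then $\hat h$ vanishes on the classes in $C\setminus C'$. For $c\in C'$ we have $\hat h(\xi)=iu_c\hat x(\xi)$ with $u_c$ real, and so $\alpha_c(h,\cdot)=u_c\omega_c(x,\cdot)$. By \eqref{eq:stress} and the independence of $\cP_0$, all $u_c$ vanish. The common kernel is therefore $\{h:\hat h=0\text{ on }\bigcup C\}$, which gives
\[
r(C)=|C|-1 .
\]
On the other hand, the $\omega_c(x,\cdot)$, $c\in C'$, are independent and annihilate $x$. They lie in the span of the real and imaginary parts of the Fourier coefficients in $\bigcup C$, a space of dimension $r(C)$ that does not annihilate $x$. Hence $r(C)\ge|C'|+1$. This is a contradiction unless $C$ contains both $\{0\}$ and $\{L/2\}$. In that case $\lambda=1/2$, and Lemma~\ref{lem:atom} gives $r(C)\ge2+|C'|=|C|$, again a contradiction.

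\emph{Step 4: counting.} We have $2|\cP|\ge L-2$, so \eqref{eq:phase} gives $\rho\ge1+\lambda(L-4)=s-1-2\lambda$. If $\lambda<1/2$, then $\rho\ge s-1$ and $|\mathcal Q|=\rho+1\ge s$. If $\lambda=1/2$, then $|\mathcal Q|=\rho+2\ge s$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:atom}}

\begin{proof}
First let $\Omega$ be the subgroup of order $n\ge2$. Its rank is the number of residues of $S$ modulo $n$. If $n=L$ the inequality is an equality. If $n<L$, strong aperiodicity for $H=n\Z_L$ gives $r(\Omega)\ge\min\{n,\,sn/L+2\}\ge2+\lambda(n-2)$.

In particular, a non-trivial character takes at least two values on $S$, and at least three unless it has order two. So any two frequencies have rank $2$. Any three frequencies have rank $3$. To see this, translate them to $0,\xi,\eta$. A relation $b_0+b_1\chi_\xi+b_2\chi_\eta=0$ on $S$ has non-zero coefficients, and $|b_0+b_1\chi_\xi|=|b_2|$ leaves $\chi_\xi$ at most two values. The same holds for $\chi_\eta$. Then $\xi$ and $\eta$ both have order two, which is impossible in a cyclic group.

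Suppose that the lemma fails. Among the sets of size at least two that minimise $r(\Omega)-\lambda|\Omega|$, choose one of least size. If a translate meets $\Omega$ in two or more points, submodularity shows that the intersection is also a minimiser. Such a translate therefore equals $\Omega$.

Let $H$ be the stabiliser of $\Omega$. If $H\ne\{0\}$ and $a,b\in\Omega$, then $\Omega$ and $\Omega+a-b$ share $a+H$, so $a-b\in H$. Then $\Omega$ is a coset of $H$, a case already settled. Thus $H=\{0\}$, and every non-zero difference occurs at most once in $\Omega$.

Put $n=|\Omega|$, $r=r(\Omega)$ and $d=n-r$. We have $3\le r<2+\lambda(n-2)$, and hence
\begin{equation}\label{eq:sidon}
\lambda(n-2)>1,\qquad d>(1-\lambda)(n-2).
\end{equation}
Let $\Pi$ be the orthogonal projection of $\C^\Omega$ onto the $d$-dimensional space of vectors $b$ with $\sum b_\xi\chi_\xi=0$ on $S$. The non-negative function $F=\sum_{\xi,\eta}\Pi_{\xi\eta}\chi_{\xi-\eta}$ vanishes on $S$ and has mean $d$ over $\Z_L$. Because the differences are distinct, its variance is
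\[
\sum_{\xi\ne\eta}|\Pi_{\xi\eta}|^2=d-\sum_\xi\Pi_{\xi\xi}^2\le\frac{dr}n .
\]
Since $F$ vanishes on a proportion at least $\lambda$ of $\Z_L$, Cauchy--Schwarz shows that the variance is at least $d^2\lambda/(1-\lambda)$. With \eqref{eq:sidon} this gives $r>\lambda n(n-2)$. Comparing with $r<2+\lambda(n-2)$, we get $\lambda(n-1)(n-2)<2$. By \eqref{eq:sidon} this forces $n<3$, a contradiction.
\end{proof}

\section{The dependence of the rate on sparsity}

By scaling we may take $\zeta=1$. Put $\kappa=0$ and $\mu=\mu(S)$ in case (i) of Theorem~\ref{thm:constant}, and $\kappa=1$ and $\mu=\mu_-(S)$ in case (ii). In case (ii), $\mu$ also bounds the number of representations of a non-zero sum. Define $S\times S$ matrices by
\[
T_{ab}=(\theta*\check\theta)(a-b),\qquad K_{ab}=(\theta*\theta)(a+b).
\]

\begin{lem}\label{lem:chaos}
If $\mu\log s\le s$, then in operator norm
\[
\E\|T-sI-(1+\kappa)\theta\theta^\top\|\le C\sqrt{\mu s\log s}.
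\]
If $\kappa=0$, then also $\E\|K-2\theta\theta^\top\|\le C\sqrt{\mu s\log s}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
In case (i), $G(h)=2h^\top(T+K)h$ and $\dim V^0=s-1$. In case (ii), $G(h)=4h^\top Th$ for even $h$, and $\dim V^0=s/2+O(1)$. By Lemma~\ref{lem:chaos}, $G|_{V^0}$ equals $2sI$ or $4sI$ respectively, plus a positive semidefinite form of rank at most one, plus an error of norm $o_p(s)$. The rank one term changes the trace of the inverse by $O(1/s)$. Proposition~\ref{prop:fisher}(i) gives the limits $1$ and $1/4$. The last assertion of the theorem follows from Lemma~\ref{lem:random}(ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chaos}]
We use two standard facts. First, for $s\times s$ matrices $X_i$ and independent standard Gaussians $g_i$, \cite[Theorem 4.1.1]{Tropp} gives
\begin{equation}\label{eq:nck}
\E\Big\|\sum g_iX_i\Big\|\le\sqrt{2v\log(2s)},\qquad v=\max\Big\{\Big\|\sum X_iX_i^\top\Big\|,\Big\|\sum X_i^\top X_i\Big\|\Big\}.
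\end{equation}
The covariance of $\theta$ is at most $2I$, so this holds for $\sum\theta(i)X_i$ with $v$ doubled. Second, if $X(\cdot,\cdot)$ is bilinear and $\theta'$ is an independent copy of $\theta$, then
\begin{equation}\label{eq:decouple}
\E\|X(\theta,\theta)-\E X(\theta,\theta)\|\le2\,\E\|X(\theta,\theta')\|.
\end{equation}
This follows from Jensen's inequality on writing $X(\theta,\theta)-X(\theta',\theta')$ in terms of the independent vectors $\theta+\theta'$ and $\theta-\theta'$.

We have $T-(1+\kappa)\theta\theta^\top=X(\theta,\theta)$, where $X(\theta,\theta')=\sum_{i\in S}\theta(i)X_i$ and
\[
(X_i)_{ab}=\theta'(i+b-a)-\theta'(b)\one_{i=a}-\kappa\theta'(-a)\one_{i=-b}.
\]
For a unit vector $h\in V_S$,
\begin{align*}
(X_ih)(a)&=(\check\theta'*h)(a-i)\one_{a\ne i}-\kappa\theta'(-a)h(-i),\\
(X_i^\top h)(b)&=(\theta'*h)(b+i)(1-\kappa\one_{b+i=0})-\theta'(b)h(i).
\end{align*}
Let $T'$ be the matrix $T$ built from $\theta'$. Then $\|\theta'*h\|_2^2=\|\check\theta'*h\|_2^2=h^\top T'h$, and $\|\theta'\|_2^2\le\|T'\|$. Summing the squares of either line gives $v\le4\mu\|T'\|$.

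For $\kappa=0$ we have $\E T=sI$. For $\kappa=1$, the $(a,b)$ entry of $\E T-sI$ is $\#\{i\in S:2i=a-b\ne0\}$. These entries are at most $2$ and sum to at most $s\mu$. So $\|\E X(\theta,\theta)-sI\|\le4+\sqrt{2s\mu}$ in both cases.

Put $Z=\E\|X(\theta,\theta)-sI\|$, so that $\E\|T\|\le3s+Z$. From \eqref{eq:nck} and \eqref{eq:decouple},
\[
Z\le C\sqrt{\mu(3s+Z)\log s}.
\]
Solving for $Z$ proves the first bound, and shows that $\E\|T\|\le Cs$.

For $K-2\theta\theta^\top$, use the symmetric matrices $(X_i)_{ab}=\theta'(a+b-i)-\theta'(b)\one_{i=a}-\theta'(a)\one_{i=b}$. Now
\[
(X_ih)(a)=(\check\theta'*h)(i-a)\one_{a\ne i}-\theta'(a)h(i),
\]
so again $v\le4\mu\|T'\|$. Finally, $(\E K)_{ab}=\#\{i\in S:2i=a+b\}$ has Frobenius norm at most $\sqrt{2s\mu}$. The second bound follows from \eqref{eq:nck} and \eqref{eq:decouple}.
\end{proof}

\section{Prime length and reduction modulo $p$}

In this section $L=p$ and $S$ are as in Theorem~\ref{thm:global}(i). In particular $p\ge7$ and $2s<p$. The formulas for $A$ and $B$ make sense over any field. By a \emph{symmetry} we mean a composition of shifts, the reflection and the sign change.

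\subsection{Proof of Theorem~\ref{thm:global}(i)}

\begin{prop}\label{prop:charp}
There are an algebraically closed field $\K$ of characteristic $p$ and a vector $x\in\K^{\Z_p}$ with support exactly $S$ such that the following hold for vectors over $\K$.
\begin{itemize}
\item[(a)] If $y\ne0$ has at most $s$ non-zero entries, then $A(y)\ne0$.
\item[(b)] If $h\ne0$ is supported in $S$, then $B(x,h)\ne0$.
\item[(c)] If $y$ has at most $s$ non-zero entries and $A(y)=A(x)$, then a symmetry maps $y$ to $x$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:global}(i)]
Let the entries $\theta(a)$, $a\in S$, be algebraically independent over $\mathbb Q$. Then $\theta(a)\mapsto x(a)$ defines a homomorphism $\Z[\theta(a):a\in S]\to\K$. By the extension theorem for places \cite[Lemma 5.19 and Theorem 5.21]{AM}, it extends to a homomorphism $\mathcal O\to\K$, where $\mathcal O$ is a valuation ring of $\C$ and the kernel is its maximal ideal. We call this map reduction. Any non-zero complex vector can be divided by one of its entries so that it has entries in $\mathcal O$ and non-zero reduction.

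Let $\varphi\in\Theta_s$ satisfy $A(\varphi)=A(\theta)$. If some entry of $\varphi$ lay outside $\mathcal O$, dividing as above and reducing would give $y\ne0$ with $A(y)=0$, contrary to (a). So $\varphi$ has a reduction, and by (c) we may apply a symmetry and assume that this reduction is $x$. The support of $\varphi$ then contains $S$, and so equals $S$.

Now $B(\theta+\varphi,\theta-\varphi)=0$. If $\theta\ne\varphi$, normalising $\theta-\varphi$ and reducing gives $B(2x,h)=0$ for some $h\ne0$ supported in $S$. This contradicts (b).
\end{proof}

\subsection{Signals as truncated series}

Let $k=\overline{\F}_p(\tau_1,\dots,\tau_{s-1})$, with independent variables $\tau_i$. Let $\K$ be an algebraic closure of $k((\eps))$, with the $\eps$-adic absolute value. The norm $\|\cdot\|$ of a polynomial is the largest absolute value of a coefficient. We write $O(\eps^j)$ for a quantity of size at most $|\eps|^j$. In this subsection and the next, \emph{reduction} means passage to the residue field of $\K$.

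To $y\in\K^{\Z_p}$ we attach
\[
Y(t)=\sum_{n=0}^{2s}m_n\frac{t^n}{n!}\in\K[t]/(t^{2s+1}),\qquad m_n=\sum_{a\in\F_p}y(a)(\eps a)^n .
\]
By the binomial theorem this turns convolution into multiplication. Hence $A(y)$ is sent to
\[
Q(Y)=Y(t)Y(-t),
\]
and $B$ is sent to $\mathsf B(Y,Z)=Y(t)Z(-t)+Y(-t)Z(t)$.

Let $f(u)=u^s+f_1u^{s-1}+\dots+f_s$ have coefficients in $k$. For a polynomial $W$ of degree less than $s$, let $E_fW$ be the truncated series that agrees with $W$ below degree $s$ and satisfies
\begin{equation}\label{eq:rec}
m_n=-\sum_{j=1}^sf_j\eps^jm_{n-j},\qquad s\le n\le2s .
\end{equation}
The map $E_f$ is linear, and $\|E_fW-W\|\le|\eps|\,\|W\|$. If $f$ has distinct roots, the image of $E_f$ is spanned by the truncated series $e^{\eps at}$ with $f(a)=0$. In particular, let $|S'|=s$ and $f=\prod_{a\in S'}(u-a)$. By the Vandermonde determinant, $Y=E_fW$ is a bijective correspondence between vectors $y$ supported in $S'$ and polynomials $W$ of degree less than $s$.

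For $W=\sum w_jt^j$ and $2\le r\le s$, define the quadratic form
\[
\Phi_r(W)=-2\,[t^{2s}]\Big(W(-t)\sum_{j=s-r}^{s-1}\frac{j!}{(j+r)!}\,w_jt^{j+r}\Big),
\]
where $[t^{2s}]$ extracts a coefficient. Put $U(t)=\prod_{i=1}^{s-1}(t-\tau_i)$.

\begin{lem}\label{lem:perturb}
Let $2\le r\le s$.
\begin{itemize}
\item[(i)] Suppose that $f_j=g_j$ for $j<r$, and that $\|W\|\le1$. Then $Q(E_fW)-Q(E_gW)=O(\eps^r)$, and its coefficient of $t^{2s}$ is $(f_r-g_r)\eps^r\Phi_r(W)+O(\eps^{r+1})$.
\item[(ii)] $\Phi_r(U)$ is a homogeneous polynomial of degree $r-2$ in the $\tau_i$. Every product of $r-2$ distinct $\tau_i$ has the same non-zero coefficient in it.
\end{itemize}
\end{lem}

\begin{proof}
(i) Subtract the two recurrences \eqref{eq:rec}. By induction on $n$, the difference of the two values of $m_n$ is $O(\eps^r)$. It equals $-(f_r-g_r)\eps^r(n-r)!\,w_{n-r}+O(\eps^{r+1})$ for $s\le n<s+r$, and is $O(\eps^{r+1})$ for larger $n$. Thus
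\[
E_fW-E_gW=-(f_r-g_r)\eps^r\sum_{j=s-r}^{s-1}\frac{j!}{(j+r)!}\,w_jt^{j+r}+O(\eps^{r+1}).
\]
Expanding $Q$ and using $E_gW=W+O(\eps)$ gives (i).

(ii) Let $e_i$ be the elementary symmetric polynomials in the $\tau$'s. Then
\[
\Phi_r(U)=2(-1)^s\sum_{i=0}^{r-2}(-1)^i\frac{(s-1-i)!}{(s-1-i+r)!}\,e_ie_{r-2-i}.
\]
A product of $r-2$ distinct variables occurs $\binom{r-2}{i}$ times in $e_ie_{r-2-i}$. Over $\mathbb Q$, the beta integral gives
\begin{align*}
\sum_{i=0}^{r-2}(-1)^i\binom{r-2}i\frac{(s-1-i)!}{(s-1-i+r)!}
&=\frac1{(r-1)!}\int_0^1v^{s-1}(1-v)^{r-1}(1-v^{-1})^{r-2}\,dv\\
&=(-1)^r\frac{(s-r+1)!\,(2r-3)!}{(r-1)!\,(s+r-1)!}.
\end{align*}
All factorials here have arguments less than $2s<p$. So the identity holds in $\F_p$, and its right side is non-zero there.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:charp}}

\begin{proof}
Translate $S$ so that its elements sum to zero, and put $f=\prod_{a\in S}(u-a)$. Thus $f_1=0$. Let $x$ be the vector supported in $S$ whose series is $E_fU$. Lagrange interpolation writes $f'(a)x(a)$ as $\eps^{1-s}m_{s-1}$ plus terms of smaller size, and $m_{s-1}=(s-1)!$. So the support of $x$ is all of $S$.

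For (a), the series $Y$ vanishes to order at most $s-1$, so $Q(Y)\ne0$.

For (b), note that $U(t)$ and $U(-t)$ are coprime. If $\deg\Delta<s$ and $\mathsf B(U,\Delta)=0$ over the residue field, then $U$ divides $\Delta$. So $\Delta$ is a constant multiple of $U$, and hence zero. Normalising $\Delta$ and reducing, we obtain the following. If $\|Z-U\|<1$ and $\Delta\ne0$ has degree less than $s$, then for every $g$,
\begin{equation}\label{eq:inj}
\|\mathsf B(Z,E_g\Delta)\|=\|\Delta\|,\qquad\big|[t^{2s}]\,\mathsf B(Z,E_g\Delta)\big|<\|\Delta\|.
\end{equation}
The second inequality holds because both factors reduce to polynomials of degree less than $s$. Taking $Z=E_fU$ and $g=f$ proves (b).

For (c), let $y$ be supported in a set $S'$ of size $s$. After a shift, $g=\prod_{a\in S'}(u-a)$ has $g_1=0$. The series of $y$ is $E_gW$ for some $W$, and
\begin{equation}\label{eq:partner}
Q(E_gW)=Q(E_fU).
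\end{equation}

\emph{Step 1: flips of roots.} We have $\|W\|\le1$. Otherwise, normalising and reducing \eqref{eq:partner} would give a non-zero polynomial $W_0$ of degree less than $s$ with $W_0(t)W_0(-t)=0$. So $W$ has a reduction $\overline W$, and $\overline W(t)\overline W(-t)=U(t)U(-t)$. By unique factorisation,
\[
\overline W=\pm\prod_{i=1}^{s-1}(t-\nu_i\tau_i),\qquad\nu_i\in\{\pm1\}.
\]
Hence $\Phi_r(\overline W)$ is obtained from $\Phi_r(U)$ by the substitution $\tau_i\mapsto\nu_i\tau_i$.

\emph{Step 2: $f_2=g_2$.} Compare each of $f$ and $g$ with $u^s$, using Lemma~\ref{lem:perturb}(i) with $r=2$. The coefficient of $t^{2s}$ in \eqref{eq:partner} gives $f_2\Phi_2(U)=g_2\Phi_2(\overline W)$. By Lemma~\ref{lem:perturb}(ii), $\Phi_2(U)=\Phi_2(\overline W)$ is a non-zero constant.

\emph{Step 3: comparison with a progression.} For $d\in\overline{\F}_p$ put
\[
q(u)=\prod_{j=0}^{s-1}\Big(u-\big(j-\tfrac{s-1}2\big)d\Big).
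\]
Then $q_1=0$ and $q_2=-s(s^2-1)d^2/24$, so we can choose $d$ with $q_2=f_2$. Since $S$ is not an arithmetic progression, $f\ne q$. Let $r$ be the least index at which $f$ or $g$ differs from $q$. Then $3\le r\le s$.

Define a linear functional on truncated series by
\[
\Lambda(Z)=\frac{(\Psi(d/dt)Z)(0)}{(2s)!},\qquad\Psi(u)=u^2\prod_{j=1}^{s-1}(u^2-j^2d^2\eps^2).
\]
It satisfies $|\Lambda(Z)-[t^{2s}]Z|\le|\eps|\,\|Z\|$. It also annihilates $Q(E_qW')$ for every $W'$. Indeed, if $d\ne0$, then $Q(E_qW')$ is a combination of the truncated series $e^{jd\eps t}$ with $|j|<s$, and $\Psi(jd\eps)=0$. If $d=0$, then $Q(E_qW')$ has degree at most $2s-2$.

Apply $\Lambda$ to \eqref{eq:partner}, and compare both sides with $q$ by Lemma~\ref{lem:perturb}(i). Dividing by $\eps^r$ and reducing, we get
\[
(f_r-q_r)\,\Phi_r(U)=(g_r-q_r)\,\Phi_r(\overline W).
\]
This is an identity between polynomials in the $\tau_i$ over $\overline{\F}_p$. By Lemma~\ref{lem:perturb}(ii),
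\[
f_r-q_r=(g_r-q_r)\prod_{i\in J}\nu_i\qquad\text{for all }J\subset\{1,\dots,s-1\}\text{ with }|J|=r-2 .
\]
By the choice of $r$, both sides are non-zero. Since $1\le r-2\le s-2$, exchanging one element of $J$ shows that all the $\nu_i$ are equal. So $\overline W$ is $\pm U(t)$ or $\pm U(-t)$. After a sign change and a reflection of $y$, which preserve $g_1=0$, we may assume that $\overline W=U$.

\emph{Step 4: the supports agree.} Put $\Delta=W-U$ and $Z=E_g(W+U)/2$, so that $\|Z-U\|<1$. By \eqref{eq:partner},
\[
\mathsf B(Z,E_g\Delta)=Q(E_gW)-Q(E_gU)=Q(E_fU)-Q(E_gU).
\]
Suppose that $f\ne g$, and let $r\ge2$ now be the first index at which they differ. By Lemma~\ref{lem:perturb}, the right side has norm $|\eps|^r$, attained by its coefficient of $t^{2s}$. This contradicts \eqref{eq:inj}. Hence $f=g$, and then \eqref{eq:inj} gives $\Delta=0$. Thus $y=x$.
\end{proof}

\section{Arbitrary length and tangent spaces}

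In this section $\mu=\mu(S)\le cs$, where $c$ is a sufficiently small absolute constant. Since $\mu\ge1$, this also makes $s$ large. For a real vector $p$ and $a\in\Z_L$, put $p_a=B(p,\delta_a)/\sqrt2$. Then $p_a(k)=(p(a+k)+p(a-k))/\sqrt2$, and
\begin{equation}\label{eq:gram}
\langle p_a,q_b\rangle=(p*\check q)(a-b)+(p*q)(a+b).
\end{equation}
By the definition of $\mu$ and the identity $\|p*\check q\|_2=\|p*q\|_2$,
\begin{equation}\label{eq:frob}
\big\|(\langle p_a,q_b\rangle)_{a,b\in S}-\langle p,q\rangle I\big\|_F\le2\sqrt\mu\,\|p*q\|_2 .
\end{equation}
If $|\hat p|,|\hat q|\le1$, then $\|p*q\|_2\le1$. We will also use that $B(w*p,h)=w*B(p,h)$ for even $w$. This allows us to reweight the frequencies.

\begin{proof}[Proof of Theorem~\ref{thm:global}(ii)]
Suppose that the conclusion fails. Then for some $S'$ of size $s$, a set of $x\in V_S$ of positive measure admits $y\in V_{S'}$ with $A(y)=A(x)$ that is not the image of $x$ under a symmetry. This condition is semialgebraic. A semialgebraic family of non-empty sets has a semialgebraic selection, and a semialgebraic map is $C^1$ on a dense open set \cite{vdD}. So we may take $y=y(x)$ to be $C^1$ on a ball on which $\hat x$ has no zero. Differentiating $A(y(x))=A(x)$ gives
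\begin{equation}\label{eq:tangent}
B(x,V_S)\subset B(y,V_{S'}),\qquad\text{and}\quad\dim B(y,V_{S'})\le s .
\end{equation}

\emph{Step 1: the supports overlap.} Let $\hat p=\hat x/|\hat x|$ and $\hat q=\hat y/|\hat x|$, both of modulus one. Put
\[
M=\sum_{a\in S}p_ap_a^\top,\qquad N=\sum_{b\in S'}q_bq_b^\top ,
\]
and let $\Pi$ be the orthogonal projection on the range of $N$. By \eqref{eq:tangent}, this range has dimension at most $s$ and contains the range of $M$. The non-zero eigenvalues of $M$ are those of the Gram matrix of the $p_a$. So \eqref{eq:frob} gives $\|\Pi-M\|_F\le2\sqrt\mu$.

For even $F$ we have $\sum_{b\in\Z_L}\langle q_b,F\rangle^2=2\|F\|_2^2$. Hence $N\preceq2I$ and $\|N\|_F\le2\sqrt s$. By \eqref{eq:gram}, $\Tr N=\sum_{b\in S'}(1+(q*q)(2b))\ge s-\sqrt{2s}$. It follows that
\[
\Tr(MN)\ge\Tr N-\|\Pi-M\|_F\|N\|_F\ge s-\sqrt{2s}-4\sqrt{\mu s}\ge4s/5 .
\]
Let $m$ be the largest intersection of $S$ with a shift of $S'$ or of $-S'$. By \eqref{eq:gram}, $\Tr(MN)=\sum_{a\in S,\,b\in S'}\langle p_a,q_b\rangle^2\le4m$. After applying a fixed symmetry to $y$, we may therefore assume that $S''=S\cap S'$ has at least $s/5$ elements.

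Shrink the ball so that the two sets $\{\xi:\hat y(\xi)=\pm\hat x(\xi)\}$ do not depend on $x$. Fix $x$ in the ball and put $u=\hat y/\hat x$. Among the closed discs with real centre that contain $u(\xi)$ for at least $199L/200$ frequencies, choose one of least radius. Let $z$ be its centre and $R$ its radius.

\emph{Step 2: the case $R>0$.} Put $v=(u-z)/R$, and define new real vectors $p,q$ by
\[
\hat p=\frac{\hat x}{|\hat x|\sqrt{1+|v|^2}},\qquad\hat q=v\hat p .
\]
Then $|\hat p|,|\hat q|\le1$. We claim that for real $\alpha,\beta$ with $\alpha^2+\beta^2=1$,
\begin{equation}\label{eq:iso}
\|\alpha p+\beta q\|_2^2=\frac1L\sum_\xi\frac{|\alpha+\beta v(\xi)|^2}{1+|v(\xi)|^2}\ge c_0:=\frac1{200\cdot145}.
\end{equation}
If $|\alpha|\ge2|\beta|$, the summand is at least $1/10$ wherever $|v|\le1$, which proves the claim. Otherwise $\beta^2>1/5$, and $z'=-\alpha/\beta$ has $|z'|<2$. By the minimality of $R$, more than $L/200$ frequencies satisfy $|v-z'|>1/2$. For these, $1+|v|^2\le29|v-z'|^2$, so the summand is at least $1/145$.

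Consider the vectors $p_a$ with $a\in S$ and $q_b$ with $b\in S''$. By \eqref{eq:frob} and \eqref{eq:iso}, their Gram matrix is the sum of a matrix $\succeq c_0I$ and an error of Frobenius norm at most $4\sqrt\mu$. Its nullity is therefore at most $16\mu/c_0^2$. So these vectors span a space of dimension at least $6s/5-16\mu/c_0^2>s$. However, $p=w*x$ and $q=w*(y-zx)/R$ for one even vector $w$. By \eqref{eq:tangent}, all these vectors lie in $w*B(y,V_{S'})$, which has dimension at most $s$. This is a contradiction.

\emph{Step 3: the case $R=0$.} Since $|u|=1$, we have $z=\pm1$, and we may assume that $z=1$. On the whole ball, $h=y-x\ne0$ has a fixed Fourier support $Y$, with $\eta:=|Y|/L\le1/200$. Let $\mathcal H$ be the space of real vectors supported in $S\cup S'$ with Fourier support in $Y$. Its dimension is at most the trace of the product of the two corresponding projections, so
\[
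1\le\dim\mathcal H\le2s\eta .
\]
Differentiating $B(x,h)+A(h)=0$ in $x$ gives $B(h,V_S)\subset B(y,\mathcal H)$. Hence
\begin{equation}\label{eq:smallY}
\dim B(h,V_S)\le2s\eta .
\end{equation}

Now let $\hat p=\hat h/|\hat h|$ on $Y$ and $\hat p=0$ elsewhere. Then $\|p\|_2^2=\|p*p\|_2^2=\|A(p)\|_2^2=\eta$. The Gram matrix $\Gamma$ of $(p_a)_{a\in S}$ has rank $\dim B(h,V_S)$, and \eqref{eq:frob} gives $\|\Gamma\|_F^2\le2s\eta^2+8\mu\eta$.

To bound its trace, note that $\|p_a\|_2^2=\frac12\|p+p(2a-\cdot)\|_2^2$. Therefore
\[
\|p_a\|_2^2+\|p_b\|_2^2\ge\tfrac14\|p(2a-\cdot)-p(2b-\cdot)\|_2^2=\tfrac12\big(\eta-A(p)(2a-2b)\big).
\]
By Cauchy--Schwarz and $2s\eta\ge1$,
\[
\sum_{a,b\in S}A(p)(2a-2b)\le s\eta+s\sqrt{2\mu\eta}\le s^2\eta\Big(\frac1s+2\sqrt{\frac\mu s}\Big).
\]
Summing the previous inequality over $a,b\in S$ gives $\Tr\Gamma\ge s\eta/5$. Consequently, for $c<1/800$,
\[
\operatorname{rank}\Gamma\ge\frac{(\Tr\Gamma)^2}{\|\Gamma\|_F^2}\ge\frac{s^2\eta}{25(2s\eta+8\mu)}>2s\eta ,
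\]
which contradicts \eqref{eq:smallY}. This proves (ii). The statement on random supports follows from Lemma~\ref{lem:random}(ii).
\end{proof}

\appendix

\section{Appendix: random supports}

\begin{lem}\label{lem:random}
Let $S$ be a uniformly random subset of $\Z_L$ of size $s\le\lfloor L/2\rfloor+1$. As $s\to\infty$, the following hold with probability tending to one, uniformly in $L$.
\begin{itemize}
\item[(i)] $S$ is strongly aperiodic.
\item[(ii)] $\mu(S)\le C(s^2/L+\sqrt s)$. The same bound holds for $\mu$ of a Bernoulli support, and for $\mu_-$ of a symmetric Bernoulli support, with parameter $s$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that the condition fails for the subgroup of order $h\ge2$ and index $n=L/h$. Then $S$ meets exactly $j\le n-1$ of its cosets, with $s\le jh<s+2h$. Fix a large $n_0$. For $n<n_0$, the probability of missing a coset is at most $n(1-1/n)^s$, which tends to zero.

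Let $n\ge n_0$. The probability that $j\le9$ is at most $n^9(9/n)^s\le n^{-2}$ for $s\ge22$. At most two other values of $j$ are possible, and they satisfy $10\le j\le n/2+3\le n-10$. Since $\binom L{jh}\ge\binom nj^h$, each has probability at most
\[
\binom nj\frac{\binom{jh}s}{\binom Ls}=\binom nj\frac{\binom{L-s}{jh-s}}{\binom L{jh}}\le\frac{(en/2)^{2h}}{\binom nj^{h-1}}\le\frac{(en/2)^{2h}}{(n/10)^{5h}}\le n^{-2}.
\]
The total over $n\ge n_0$ is $O(1/n_0)$, and $n_0$ is arbitrary.

(ii) Fix a non-zero difference, or a sum. If it has at least $7j+2$ representations, then greedy selection gives $j$ of them that involve $2j$ distinct points. In the symmetric model it gives $j$ that involve $2j$ distinct classes $\{a,-a\}$. In each model, a given such family lies in $S$ with probability at most $(s/L)^{2j}$. A union bound gives a total probability of at most
\[
2L\binom Lj\Big(\frac sL\Big)^{2j}\le2L\Big(\frac{es^2}{Lj}\Big)^j .
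\]
Take $j=\lceil e^2s^2/L+\sqrt s\rceil$. If $s\ge L^{1/3}$, the bound is at most $2s^3e^{-\sqrt s}$. If $s<L^{1/3}$ and $s$ is large, it is at most $2L^{1-j/3}$. Both tend to zero. In the two Bernoulli models $|S|/s\to1$ in probability, so the bound may equally be stated in terms of $|S|$.
\end{proof}

\end{document}
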